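\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\VI}{\mathcal{VI}}
\newcommand{\VE}{\mathcal{VE}}
\newcommand{\Io}{\mathcal{I}_{o}}
\newcommand{\Eo}{\mathcal{E}_{o}}
\numberwithin{equation}{section}

\begin{document}

\title[Nearest quasi-trees]{A short proof of the quasi-tree expansion of the Krushkal polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of C. Butler's quasi-tree expansion of the Krushkal polynomial of a connected ribbon graph, orientable or not. Each spanning subgraph is assigned to the quasi-tree nearest to it. One lemma about cutting a circle in two identifies the resulting classes and counts the boundary components of their members, and the expansion follows from this count. The expansions of the Bollob\'as-Riordan and Las Vergnas polynomials come out of the same computation.
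\end{abstract}

\maketitle

\section{Introduction}
Tutte's polynomial can be written either as a sum over all spanning subgraphs of a graph or as a sum over its spanning trees \cite{Tu}. For ribbon graphs the place of the trees is taken by \emph{quasi-trees}, the spanning subgraphs with connected boundary. The Bollob\'as-Riordan polynomial \cite{BR} was expanded over quasi-trees by A. Champanerkar, I. Kofman and N. Stoltzfus \cite{CKS} for orientable ribbon graphs, and by F. Vignes-Tourneret \cite{VT} and E. Dewey \cite{De} in general. C. Butler \cite{Bu} extended V. Krushkal's polynomial \cite{Kru} to nonorientable surfaces and found a quasi-tree expansion for it which contains all of these.

Butler's proof groups the spanning subgraphs by means of a binary tree of partial resolutions. It quotes from \cite{CKS,De,VT} the theorem describing the leaves of this tree, and it analyzes each group with the calculus of partial duality \cite{Ch}. M. Thompson \cite{Th} later gave a second proof, as a consequence of a more general expansion. That proof uses deletion-contraction relations for ribbon graphs with weighted partitions of their vertices and boundary components, and it also requires a resolution tree and partial duality.

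The proof given here uses no resolution tree, no deletion-contraction relations and no properties of partial duality, and it quotes no earlier result. We number the edges in the given order and send each set of edges to the quasi-tree for which the sum of the numbers in the symmetric difference is least. The only topology needed is the effect of adding or removing one ribbon on the boundary of a ribbon graph.

What is new is the argument, not the statements. The grouping in Theorem \ref{nearest} and the formulas in Lemma \ref{class} are found in \cite{CKS,De,VT,Bu}, and the closing summation is Butler's. The grouping is an analogue of H. Crapo's partition for matroids \cite{Cr}, and the idea of producing such a partition from the nearest member of a family of sets goes back to J. Dawson \cite{Da}. For delta-matroids, activities have been studied by A. Morse \cite{Mo} and M. Larson \cite{La}, and Lemma \ref{switch}(1) reflects their description by exchanges of one or two elements. C. Merino, I. Moffatt and S. Noble \cite{MMN} obtain the corresponding partition from the theory of multimatroids. Here both the grouping and the boundary count are read directly from Lemma \ref{switch}.

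There are four further sections. Section \ref{poly} defines the polynomial. Section \ref{trees} defines activities and groups the spanning subgraphs. Section \ref{expan} states and proves Butler's theorem, and Section \ref{other} treats the Bollob\'as-Riordan and Las Vergnas polynomials.

\section{The Krushkal Polynomial of a Ribbon Graph}\label{poly}

\subsection{Ribbon Graphs and Duality}
A \emph{ribbon graph} $G$ is a compact surface, possibly nonorientable, made of vertex discs and disjoint edge ribbons. Each ribbon is a rectangle attached to the boundaries of the vertex discs along two opposite arcs, its \emph{ends}. The other two arcs of the rectangle are its \emph{sides}. Throughout, $G$ is connected and has edge set $E$.

Capping the boundary circles of $G$ with discs gives a closed surface $\Sigma$. These discs, together with the ribbons of $G$, form the \emph{dual} $G^{*}$. It is a connected ribbon graph with the same edge set $E$, in which ends and sides have changed roles.

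For $H \subseteq E$, let $F_{H}$ and $R_{H}$ be the spanning subgraphs of $G$ and of $G^{*}$ with edge set $H$, and put $F_{H}^{*} = R_{E \setminus H}$. The surfaces $F_{H}$ and $F_{H}^{*}$ are complementary in $\Sigma$, so
\begin{equation}\label{boundary}
\partial F_{H} = \partial F_{H}^{*}.
\end{equation}

\subsection{The Polynomial}
We write $v$, $e$, $c$ and $bc$ for the numbers of vertices, edges, connected components and boundary components. The nullity and the Euler genus are
\[
n(F) = e(F) - v(F) + c(F), \qquad s(F) = 2c(F) - v(F) + e(F) - bc(F).
\]

\begin{defn}\label{krushkal}(\cite{Kru,Bu})
The \emph{generalized Krushkal polynomial} of $G$ is
\[
P_{G}(X,Y,A,B) = \sum_{H \subseteq E} X^{c(F_{H})-1}\, Y^{c(F_{H}^{*})-1} A^{s(F_{H})/2} B^{s(F_{H}^{*})/2}.
\]
\end{defn}

As in \cite{Bu}, the Tutte polynomial of an ordinary graph $\Gamma$ is normalized as
\[
T_{\Gamma}(X,Y) = \sum_{W \subseteq \Gamma} X^{c(W)-c(\Gamma)}\, Y^{n(W)},
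\]
where $W$ runs over the spanning subgraphs of $\Gamma$.

\section{Quasi-trees}\label{trees}

\subsection{Switching and Activities}
The boundary $\partial F_{H}$ is a union of $b(H) := bc(F_{H}) \geq 1$ disjoint circles. Every edge $e$ has two \emph{arcs} on these circles, namely its sides if $e \in H$ and its ends if $e \notin H$. To \emph{switch} $e$ is to replace $H$ by the symmetric difference $H \sd \{e\}$. This replaces the two arcs of $e$ by the other two arcs of its rectangle and leaves the rest of the boundary alone. Each new arc runs from an endpoint of one old arc to an endpoint of the other. Consequently:
\begin{enumerate}
\item[(M)] If the arcs of $e$ lie on different circles, switching $e$ merges those two circles into one.
\end{enumerate}

We call $Q \subseteq E$ a \emph{quasi-tree} if $b(Q) = 1$, and write $\mathcal{Q}_{G}$ for the set of quasi-trees. This set is nonempty, because a spanning tree of $G$ is a disc.

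Given $Q \in \mathcal{Q}_{G}$, take a disc bounded by the circle $\partial F_{Q}$ and attach every ribbon to it along its two arcs. (This one-vertex ribbon graph is by definition the partial dual from which activities are read in \cite{Bu,VT}.) Two edges \emph{link} if their arcs alternate around the circle. An edge $e$ is \emph{orientable} if its ribbon and the disc form an annulus, and \emph{nonorientable} if they form a M\"obius band. The boundary of this annulus or M\"obius band is $\partial F_{Q \sd \{e\}}$. Hence:
\begin{enumerate}
\item[(N)] If $e$ is nonorientable, switching $e$ gives a single circle.
\item[(O)] If $e$ is orientable, switching $e$ gives two circles. Each consists of one new arc of $e$ and one of the two paths into which the old arcs cut $\partial F_{Q}$. So the arcs of another edge lie on different circles exactly when that edge links $e$.
\end{enumerate}

Fix a total order $\prec$ on $E$.

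\begin{defn}(\cite{CKS,VT})
An edge $e$ is \emph{live} with respect to $Q$ if it links no edge $f \prec e$. We write $L(Q)$ for the set of edges that are both live and orientable.
\end{defn}

\begin{lemma}\label{switch}
Let $Q \in \mathcal{Q}_{G}$ and $e \in E$.
\begin{enumerate}
\item If $e \notin L(Q)$, then either $Q \sd \{e\}$ is a quasi-tree, or $Q \sd \{e,f\}$ is a quasi-tree for some $f \prec e$.
\item If $e \in L(Q)$, then for every set $D$ of edges lower than $e$,
\[
b(Q \sd D \sd \{e\}) = b(Q \sd D) + 1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e$ is nonorientable, use (N). Otherwise $e$ is orientable and links some $f \prec e$. By (O) and (M), switching $e$ gives two circles, and switching $f$ then merges them.

(2) Switch $e$ first. By (O) we get two circles, each carrying one arc of $e$. Since $e$ is live, each edge of $D$ has both of its arcs on the same circle. Switching the edges of $D$ therefore never joins a piece of one circle to a piece of the other, and the arcs of $e$ still lie on different circles of $\partial F_{Q \sd D \sd \{e\}}$. By (M), switching $e$ back removes exactly one circle.
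\end{proof}

\subsection{The Nearest Quasi-tree}

\begin{thm}\label{nearest}
For every $H \subseteq E$ there is exactly one quasi-tree $Q$ with $H \sd Q \subseteq L(Q)$. For this quasi-tree, $b(H) = 1 + |H \sd Q|$.
\end{thm}

\begin{proof}
Give the edges the weights $1, 2, \dots, |E|$ in increasing order, and choose a quasi-tree $Q$ for which $H \sd Q$ has least total weight. Suppose some $e \in H \sd Q$ is not in $L(Q)$. The quasi-tree provided by Lemma \ref{switch}(1) removes $e$ from the symmetric difference and adds at most one edge, which is lighter than $e$. This contradicts the choice of $Q$, so $H \sd Q \subseteq L(Q)$.

Suppose two distinct quasi-trees $Q$ and $Q'$ have this property, and let $e$ be the highest edge of $Q \sd Q'$. Then $e$ lies in $H \sd Q$ or in $H \sd Q'$. By symmetry assume the former, so that $e \in L(Q)$. Lemma \ref{switch}(2) with $D = (Q \sd Q') \setminus \{e\}$ gives $b(Q') = b(Q \sd D) + 1 \geq 2$, a contradiction.

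Finally, pass from $Q$ to $H$ by switching the edges of $H \sd Q$ in increasing order. By Lemma \ref{switch}(2), each switch adds one circle.
\end{proof}

\begin{exa}\label{klein}
Let $G$ have one vertex and two interlaced loops $1 \prec 2$, of which only $2$ is twisted. The quasi-trees are $\emptyset$, $\{2\}$ and $\{1,2\}$, with $L(\emptyset) = \{1\}$ and $L(\{2\}) = L(\{1,2\}) = \emptyset$. The remaining set $H = \{1\}$ differs from them by sets of weight $1$, $3$ and $2$. It is therefore assigned to $\emptyset$, and $b(H) = 2$.
\end{exa}

\section{The Quasi-tree Expansion}\label{expan}

A quasi-tree $Q$ divides $E$ into four sets, for which we keep the names used in \cite{Bu}:
\begin{align*}
\Io(Q) &= Q \cap L(Q), & \VI(Q) &= Q \setminus L(Q),\\
\Eo(Q) &= L(Q) \setminus Q, & \VE(Q) &= E \setminus (Q \cup L(Q)).
\end{align*}
Let $G_{Q}$ be the ordinary graph that has a vertex for each component of $F_{\VI(Q)}$ and has edge set $\Io(Q)$, with incidences taken from $G$. It is connected, because $F_{Q}$ has only one boundary circle and so is connected.

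By \eqref{boundary}, $Q^{*} = E \setminus Q$ is a quasi-tree of $G^{*}$. It has the same boundary circle as $Q$, with the same ribbons attached along the same arcs, so $L(Q^{*}) = L(Q)$. Passing from $(G,Q)$ to $(G^{*},Q^{*})$ thus exchanges $\Io$ with $\Eo$, and $\VI$ with $\VE$. In particular $G^{*}_{Q^{*}}$ is the connected graph that has a vertex for each component of $R_{\VE(Q)}$ and has edge set $\Eo(Q)$.

The sets $H$ that Theorem \ref{nearest} assigns to $Q$ are exactly the sets
\begin{equation}\label{interval}
H = \VI(Q) \cup S_{1} \cup S_{2}, \qquad S_{1} \subseteq \Io(Q), \quad S_{2} \subseteq \Eo(Q).
\end{equation}
For such an $H$, let $W \subseteq G_{Q}$ and $W^{*} \subseteq G^{*}_{Q^{*}}$ be the spanning subgraphs with edge sets $S_{1}$ and $\Eo(Q) \setminus S_{2}$. Then $H \mapsto (W,W^{*})$ is a bijection onto all pairs of spanning subgraphs of these two graphs.

\begin{lemma}\label{class}
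For $H$ as in \eqref{interval},
\begin{align*}
c(F_{H}) &= c(W), & s(F_{H}) &= s(F_{\VI(Q)}) + 2n(W),\\
c(F_{H}^{*}) &= c(W^{*}), & s(F_{H}^{*}) &= s(R_{\VE(Q)}) + 2n(W^{*}).
\end{align*}
\end{lemma}

\begin{proof}
For every set of the form \eqref{interval}, Theorem \ref{nearest} gives
\begin{equation}\label{count}
b(H) = 1 + |\Io(Q)| - |S_{1}| + |S_{2}|.
\end{equation}
The subgraph $F_{\VI(Q) \cup S_{1}}$ has $c(W)$ components. Add the edges of $S_{2}$ to it one at a time. By \eqref{count} each of them raises $b$, whereas by (M) an edge joining two components would lower $b$. Hence $c(F_{H}) = c(W)$.

In passing from $F_{\VI(Q)}$ to $F_{H}$, then, $c$ changes by $c(W) - v(W)$, the number of edges by $|S_{1}| + |S_{2}|$, and $bc$ by $|S_{2}| - |S_{1}|$. So $s$ changes by $2(c(W) - v(W) + |S_{1}|) = 2n(W)$. This proves the first line. The second line is the first applied to $G^{*}$, $Q^{*}$ and the set
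\[
E \setminus H = \VE(Q) \cup (\Eo(Q) \setminus S_{2}) \cup (\Io(Q) \setminus S_{1}). \qedhere
\]
\end{proof}

Butler's theorem is now immediate.

\begin{thm}\label{main}(\cite{Bu})
For every connected ribbon graph $G$, orientable or not, and every total order on its edges,
\[
P_{G}(X,Y,A,B) = \sum_{Q \in \mathcal{Q}_{G}} T_{G_{Q}}(X,A)\, T_{G^{*}_{Q^{*}}}(Y,B)\, A^{s(F_{\VI(Q)})/2} B^{s(R_{\VE(Q)})/2}.
\]
\end{thm}

\begin{proof}
Group the terms of Definition \ref{krushkal} according to Theorem \ref{nearest}. By Lemma \ref{class}, the terms assigned to $Q$ add up to
\[
A^{s(F_{\VI(Q)})/2} B^{s(R_{\VE(Q)})/2} \sum_{W \subseteq G_{Q}} X^{c(W)-1} A^{n(W)} \sum_{W^{*} \subseteq G^{*}_{Q^{*}}} Y^{c(W^{*})-1} B^{n(W^{*})}.
\]
Since $G_{Q}$ and $G^{*}_{Q^{*}}$ are connected, the two sums are $T_{G_{Q}}(X,A)$ and $T_{G^{*}_{Q^{*}}}(Y,B)$.
\end{proof}

\begin{exa}
In Example \ref{klein}, the quasi-trees $\emptyset$, $\{2\}$ and $\{1,2\}$ contribute $1+B$, $A^{1/2}B^{1/2}$ and $A$. The factor $1+B$ is the Tutte polynomial of $G^{*}_{Q^{*}}$ for $Q = \emptyset$, which is a single loop.
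\end{exa}

\section{Expansions of Other Polynomials}\label{other}

The two remaining expansions in \cite{Bu} can be read from Lemma \ref{class} as well. For $H$ as in \eqref{interval}, the equality $c(F_{H}) = c(W)$ and its dual give
\begin{equation}\label{nullity}
\begin{aligned}
n(F_{H}) &= n(F_{\VI(Q)}) + n(W) + |S_{2}|,\\
n(F_{H}^{*}) &= n(R_{\VE(Q)}) + n(W^{*}) + |\Io(Q) \setminus S_{1}|.
\end{aligned}
\end{equation}

\subsection{Bollob\'as-Riordan Polynomial}
In our normalization this polynomial is
\[
BR_{G}(X,Y,Z) = \sum_{H \subseteq E} X^{c(F_{H})-1}\, Y^{n(F_{H})} Z^{s(F_{H})}.
\]

\begin{thm}(\cite{CKS,De,VT})
\[
BR_{G}(X,Y,Z) = \sum_{Q \in \mathcal{Q}_{G}} Y^{n(F_{\VI(Q)})} Z^{s(F_{\VI(Q)})} (1+Y)^{|\Eo(Q)|}\, T_{G_{Q}}(X,YZ^{2}).
\]
\end{thm}

\begin{proof}
By Lemma \ref{class} and \eqref{nullity}, the term of $H$ is
\[
Y^{n(F_{\VI(Q)})} Z^{s(F_{\VI(Q)})} \cdot Y^{|S_{2}|} \cdot X^{c(W)-1} (YZ^{2})^{n(W)}.
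\]
Sum over $S_{2}$, $W$ and $Q$.
\end{proof}

\subsection{Las Vergnas Polynomial}
With its matroid ranks written in terms of components, the polynomial of \cite{LV} is
\[
LV_{G}(X,Y,Z) = \sum_{H \subseteq E} (X-1)^{c(F_{H})-1} (Y-1)^{c(F_{H}^{*})-1} Z^{n(F_{H}^{*}) - c(F_{H}) + 1}.
\]

\begin{thm}\label{vergnas}(cf.\ \cite{Bu})
\[
LV_{G}(X,Y,Z) = \sum_{Q \in \mathcal{Q}_{G}} T_{G_{Q}}(X-1,Z^{-1})\, T_{G^{*}_{Q^{*}}}(Y-1,Z)\, Z^{n(R_{\VE(Q)}) + n(G_{Q})}.
\]
\end{thm}

\begin{proof}
We have $|\Io(Q) \setminus S_{1}| - c(W) + 1 = n(G_{Q}) - n(W)$. By Lemma \ref{class} and \eqref{nullity}, the term of $H$ is therefore
\[
Z^{n(R_{\VE(Q)}) + n(G_{Q})} \cdot (X-1)^{c(W)-1} Z^{-n(W)} \cdot (Y-1)^{c(W^{*})-1} Z^{n(W^{*})}.
\]
Sum over $W$, $W^{*}$ and $Q$.
\end{proof}

In the preprint version of \cite{Bu}, Theorem \ref{vergnas} is misprinted: the shifts of $X$ and $Y$ are omitted and $n(G_{Q})$ has the opposite sign.

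\end{document}
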